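# The scalar nonlocal bifurcation in coupled nonlinear Schrödinger systems: exact criterion, spacing laws and unfolding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champneys and Yang proposed a linear criterion for a nonlocal bifurcation of solitary waves in coupled nonlinear Schrödinger (NLS) systems, in which two pulses of one component recede to infinity from a central pulse of the other. Their evidence was formal and numerical. Here the problem is reduced rigorously to two scalar equations, for any analytic Hamiltonian nonlinearity and frequency ratio $0<\omega<1$. For the cubic system the bifurcation set is determined completely. It consists of the whole of the proposed curves together with infinitely many further arcs. The known formula for the pulse spacing is proved for $\omega>1/2$, and different laws are found for $\omega=1/2$ and $\omega<1/2$. The codimension-two points are unfolded, which settles a problem that Champneys and Yang left open. For the saturable system infinitely many bifurcations are shown to occur. Finally, the newly born waves are proved to be linearly unstable whenever the outer pulses are nondegenerate.

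## 1. Introduction

Solitary waves of coupled NLS systems come in families, and the ends of these families organise the parameter plane. Two kinds of end are common.

In a *local bifurcation*, one component shrinks to zero and a scalar pulse remains. This happens when the linearisation about that pulse has a localised solution [12], and the rigorous theory is well developed [3, 11].

In a *nonlocal bifurcation*, the wave breaks into pieces that move infinitely far apart. Trains of vector solitons were constructed formally by Yang [13]. Multi-pulses near a resonant homoclinic bifurcation were obtained by Yew [14], and near an orbit flip by Jackson (see the account in [1]).

Champneys and Yang [4] studied the *scalar* nonlocal bifurcation, whose pieces are a central $u$-pulse and two $v$-pulses at distance $\Delta$. They argued that it requires the linearisation about the central pulse to have a purely growing solution. This is the vanishing of a coefficient $\delta$. For the cubic system with coupling $\beta$, matched asymptotics gave them
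$$e^{-2(1-\omega)\Delta}=\frac{4\omega^4\delta}{\beta I},\tag{1.1}$$
where $I$ is an integral that they evaluated numerically. They concluded that $\delta=0$ is necessary but not sufficient. They left open the unfolding of the points where the curves $\delta=0$ meet local bifurcation curves of the $v$-pulse, and asked whether the scalar bifurcation survives beyond such a point.

Later work includes the numerical stability study [9] and the construction of multi-pulses from super-homoclinic orbits [1, 2]. The frequency ratio $1/2$ is a threshold in [1, 2], as it is below. We know of no earlier proof of the criterion or of (1.1).

In Section 2 we prove a criterion for general nonlinearities, allowing the outer pulses to be scalar or vector. Section 3 shows that for the cubic system $\delta=0$ is always *sufficient* but is *not necessary*. Section 4 gives the three spacing laws with explicit constants and unfolds the codimension-two points. Sections 5 and 6 prove two further statements suggested by the computations in [4]: the saturable system has infinitely many such bifurcations, and the new waves are unstable.

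## 2. A geometric reduction

Consider
$$u''-u+Q_1u=0,\qquad v''-\omega^2v+Q_2v=0,\qquad Q_i=G_i(u^2,v^2),\tag{2.1}$$
with $0<\omega<1$. Subscripts on $G$ denote partial derivatives. The function $G$ is real analytic in its arguments and in a parameter $\beta$, and $G=G_1=G_2=0$ at the origin. Write $z=(u,v)$ and $\lambda=(\beta,\omega)$. The energy
$$H=u'^2-u^2+v'^2-\omega^2v^2+G(u^2,v^2)$$
is conserved. We assume that there are even positive scalar pulses $(u_0,0)$ and $(0,v_0)$, with $u_0\sim ae^{-x}$ as $x\to+\infty$.

The linearisation about $u_0$,
$$\psi''-\omega^2\psi+G_2(u_0^2,0)\psi=0,\tag{2.2}$$
has unique solutions $\psi_\pm=e^{\pm\omega x}(1+O(e^{-2x}))$ as $x\to+\infty$. Fix a parity for $v$. Put $J_\pm=\psi_\pm'(0)$ if $v$ is even and $J_\pm=\psi_\pm(0)$ if $v$ is odd. These two numbers never vanish together.

The condition $J_-=0$ marks a local bifurcation of $u_0$, and $J_+=0$ is the criterion of [4]. If $J_-\ne0$, the solution with the chosen parity is
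$$\psi=\psi_++\delta\psi_-,\qquad \delta=-J_+/J_-.$$

The linearisation about $v_0$ defines $\phi$ and $\mu$ by
$$\phi''-\phi+G_1(0,v_0^2)\phi=0,\qquad \phi\sim e^{-\xi}\ \ (\xi\to+\infty),\qquad \mu=\lim_{\xi\to-\infty}e^{\xi}\phi .\tag{2.3}$$
Thus $\mu=0$ marks a local bifurcation of $v_0$.

A *wing* is a solitary wave $W=(U,V)$ at $\lambda_0=(\beta_0,\omega_0)$ with $V\not\equiv0$. As $\xi\to-\infty$ it satisfies $U\sim Be^{\xi}$ and $V\sim Ce^{\omega\xi}$, with $C\neq0$. It is *scalar* if $W=(0,v_0)$ and *vector* if $B\ne0$. It is *nondegenerate* if the stable and unstable manifolds of the origin meet transversally along it within $H=0$. For a scalar wing this means $\mu\ne0$.

A *nonlocal bifurcation with wing $W$* occurs at $\lambda_0$ if there are $\lambda_j\to\lambda_0$, $\Delta_j\to\infty$ and solitary waves $z_j$, with $u_j$ even and $v_j$ of the chosen parity, such that
$$\sup_{x\ge0}\big|z_j(x)-(u_0(x),0)-W(x-\Delta_j)\big|\to0 .\tag{2.4}$$
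It is called scalar if $W$ is scalar.

**Theorem 1.** *With all coefficients evaluated at $\lambda_0$, the following hold.*

*(a) Let $W$ be scalar with $\mu\neq0$, or let $W$ be arbitrary and $\omega_0<1/2$. A bifurcation requires $J_+=0$. It occurs if, in addition, $\partial_\beta J_+\ne0$ and $W$ is nondegenerate.*

*(b) Let $W$ be scalar with $\mu=0$, and let $\omega_0>1/2$. A bifurcation occurs if $\partial_\beta\mu\ne0$ and $J_+J_-\ne0$.*

*(c) Let $W$ be vector and $\omega_0>1/2$. A bifurcation requires $J_-=0$. It occurs if, in addition, $\partial_\beta J_-\ne0$ and $W$ is nondegenerate.*

*(d) Let $W$ be vector and $\omega_0=1/2$. A bifurcation requires $BJ_+J_-\ge0$. It occurs if the inequality is strict and $W$ is nondegenerate.*

*In each existence statement, fix $\omega=\omega_0$ (in (d), fix $\beta=\beta_0$). The bifurcating waves then form exactly one curve, parametrised by a number $L=\Delta+o(1)\to\infty$.*

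Condition (c) agrees with the boundary found formally in [13].

### 2.1 Reduced equations

We cut the half-line at $X$ and $L-X$, where $X$ is large and fixed and $L\to\infty$. In the gap we solve a boundary value problem, in the manner of Shilnikov [10] and Lin [7].

Parameters may be complex, in a small fixed neighbourhood of their real values, so that uniform estimates also control derivatives. Put $\kappa_1=1$, $\kappa_2=\omega$, $k_i=\operatorname{Re}\kappa_i$ and $k=k_2$. Implicit constants are independent of $L$ and of the parameters. The constant $\theta>0$ may decrease from line to line.

If $\|Q\|_{L^1}$ is small and $-y''+(\kappa_i^2-Q)y=f$ on an interval $[x_-,x_+]$ of length at least one, then
$$|y|+|y'|\lesssim |y(x_-)|e^{-k_i(x-x_-)}+|y(x_+)|e^{-k_i(x_+-x)}+\int e^{-k_i|x-t|}|f(t)|\,dt.\tag{2.5}$$
For $Q=0$ this is the bound on the Dirichlet Green's function, and the Neumann series preserves it. With $k/2$ in place of $k_i$, it also holds for the two-component operator with a matrix potential that is small in the supremum norm.

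**The wing.** Let $Z(\xi;\eta,\lambda)$ be the solution with
$$Z\sim(\eta e^{-\xi},C'e^{-\omega\xi}),\qquad \xi\to+\infty.$$
Here $C'$ is the tail coefficient of $v_0(\cdot;\lambda)$ for a scalar wing, and that of $V$ otherwise. A Volterra equation constructs $Z$ holomorphically in $(\eta,\lambda)$, and $Z=W$ at some $(\eta_0,\lambda_0)$. Every decaying solution near $W$ is a translate of some $Z$. The component $Z_1$ is odd in $\eta$ and $Z_2$ is even.

Let $z^u$ be the small solution on $(-\infty,-X]$ with $z^u(-X)=Z(-X)$. Its tail $(Be^\xi,Ce^{\omega\xi})$ extends $B$ and $C$ to functions of $(\eta,\lambda)$, with $B=O(\eta)$. Put $z^s=(u_0,0)$.

**The gap.** For small $\gamma$, contraction gives a unique small solution on $[X,L-X]$ with
$$z(X)=(u_0(X),\gamma),\qquad z(L-X)=Z(-X).$$
It is holomorphic in $(\gamma,\eta,\lambda)$. It decays away from the ends at rate at least $k/2$, so each $Q_i$ is small in $L^1$.

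Let $\ell_i,r_i$ solve $y''=(\kappa_i^2-Q_i)y$ with boundary values $(1,0)$ and $(0,1)$ respectively. Then
$$u=u_0(X)\ell_1+Z_1(-X)r_1,\qquad v=\gamma\ell_2+Z_2(-X)r_2 .$$
By (2.5),
$$\begin{gathered}|u|+|u'|\lesssim e^{-x}+|\eta|e^{x-L},\qquad |v|+|v'|\lesssim|\gamma|e^{-kx}+e^{k(x-L)},\\ |Q_i|\lesssim e^{-2x}+|\gamma|^2e^{-2kx}+e^{2k(x-L)} .\end{gathered}\tag{2.6}$$

The difference $z-z^s-z^u(\cdot-L)$ solves a linear system with a small potential and a source $O(e^{-kL})$. It is therefore $O(|\gamma|e^{-kx/2}+e^{-kL})$. Set
$$\varepsilon=|\gamma|+e^{-\theta L},\qquad \nu=|\gamma|+e^{-kL}.$$
Then $Q_i-Q_i(z^s)$ is $O(\varepsilon)$ in $L^1(X,3L/4)$, and $Q_i-Q_i(z^u)$ is $O(\varepsilon)$ in $L^1(L/8,L-X)$. Applying (2.5) again gives, also for first derivatives,
$$\ell_i=\ell_i^s+O(\varepsilon e^{-k_ix})\ \ (x\le L/2),\qquad r_i=r_i^u+O(\varepsilon e^{k_i(x-L)})\ \ (x\ge L/4).\tag{2.7}$$
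Here $\ell_1^s=u_0/u_0(X)$ and $\ell_2^s=\psi_-/\psi_-(X)$. The function $r_i^u$ is the solution for the potential $Q_i(z^u)$ that decays to the left and equals $1$ at $L-X$. Write $r_1^u\sim be^{x-L}$, so that $b\neq0$ and $B=bZ_1(-X)$.

The Wronskian $\tau_i=\ell_ir_i'-\ell_i'r_i$ equals both $r_i'(X)$ and $-\ell_i'(L-X)$. Evaluating it at $L/2$ gives
$$u_0(X)\tau_1=2abe^{-L}(1+O(\varepsilon)),\qquad \psi_-(X)Z_2(-X)\tau_2=2\omega Ce^{-\omega L}(1+O(\varepsilon)).\tag{2.8}$$

**The energy.** Define $p,d$ by requiring $v$ and $p\psi_++d\psi_-$ to have the same Cauchy data at $X$. Since $v'(X)=\gamma\ell_2'(X)+Z_2(-X)\tau_2$, equations (2.7) and (2.8) give
$$p=Ce^{-\omega L}+O(\varepsilon\nu),\qquad \psi_-(X)d=\gamma-p\psi_+(X).\tag{2.9}$$

For a solution of $y''=(\kappa^2-Q)y$, put $y^\pm=\frac12e^{\mp\kappa x}(y\pm y'/\kappa)$. Then
$$(y^\pm)'=\mp\frac{e^{\mp\kappa x}Qy}{2\kappa},\qquad H=-4u^+u^--4\omega^2v^+v^-+G.\tag{2.10}$$
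We evaluate $H$ at $x_*=\sigma L$, where $\max(1/4,k/2)<\sigma<1/2$.

Integrating (2.10) from the right end gives
$$|\ell_i^+(x_*)|\lesssim e^{-2k_iL}+\int_{x_*}^{L-X}e^{-2k_ix}|Q_i|\,dx .$$
By (2.6) and the choice of $\sigma$, this is $O(e^{-\theta L}\nu e^{-kL})$ for $i=1$ and $O(e^{-kL})$ for $i=2$. Likewise $G=O(|z|^4)=O(e^{-\theta L}\nu e^{-kL})$ at $x_*$. Together with (2.7), we obtain at $x_*$
$$u^-=a+O(\varepsilon),\qquad u^+=Be^{-L}+O(\varepsilon)(|\eta|e^{-L}+\nu e^{-kL}),\qquad v^+=Ce^{-\omega L}(1+O(\varepsilon)).$$

To find $v^-$, consider $v\psi_+'-v'\psi_+$. It equals $2\omega d$ at $X$ and $2\omega v^-+O(\varepsilon\nu)$ at $x_*$. Its derivative is $(Q_2-Q_2(z^s))v\psi_+$. On $[X,x_*]$ we have $u-u_0=O(\varepsilon e^{-x})$, so this derivative is bounded by a multiple of
$$\big(\varepsilon e^{-2x}+|\gamma|^2e^{-2kx}+e^{2k(x-L)}\big)\big(|\gamma|+e^{2kx-kL}\big).$$
The integral is $O(\varepsilon\nu)$, because $k<1$ and $\sigma<1/2$. Hence $v^-=d+O(\varepsilon\nu)$, and
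$$-\tfrac14H=aBe^{-L}+\omega^2Cde^{-\omega L}+O(\varepsilon)(|\eta|e^{-L}+\nu e^{-kL}).\tag{2.11}$$

By (2.9), a nonzero multiple of $H$ has the form $\gamma+O(|\gamma|^2+e^{-\theta L})$. Rouché's theorem shows that $H=0$ has exactly one small root $\gamma$. It is holomorphic in $(\eta,\lambda)$, and (2.11) gives
$$|\gamma|\lesssim e^{-kL}+|\eta|e^{(k-1)L}.\tag{2.12}$$
From now on $\gamma$ is this root, so $\varepsilon=O(e^{-\theta L})$.

**Matching at the wing.** Define
$$M(\eta,\lambda)=\frac{(z^u_1)'(-X)-Z_1'(-X)}{2b}.$$
By (2.7) and (2.8), $u'$ matches $Z_1'$ at $L-X$ if and only if
$$M(\eta,\lambda)=ae^{-L}+O(e^{-\theta L})\,(|\eta|+e^{-L}).\tag{A}$$
Then $v'$ matches too, because both pieces have zero energy and both values of $v'$ are close to $V'(-X)\neq0$.

For the same reason, the zeros of $M$ are the solitary waves near $W$. Nondegeneracy means $M_\eta\ne0$. For a scalar wing, $Z_1=\eta\phi+O(\eta^3)$ gives
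$$M=\mu\eta+O(\eta^3),\qquad B=\eta\,\phi(-X)/\phi(X)+O(\eta^3).$$
If $\mu=0$, then $\phi$ is even or odd and $\phi(-X)/\phi(X)=\pm1$.

**Matching at the centre.** Continue the gap solution to the left of $X$. Since $u_0''(0)\ne0$, the derivative $u'$ has one zero $x_0=O(e^{-\theta L})$ near the origin. The parity condition on $v$ at $x_0$ is $pJ_++dJ_-=O(e^{-\theta L}\nu)$. Using (2.9), (2.11) and (2.12), it becomes
$$\omega^2C^2J_+=aBJ_-e^{(2\omega-1)L}+O(e^{-\theta L})\big(1+|\eta|e^{(2k-1)L}\big).\tag{B}$$

The remainders in (A) and (B) are definite holomorphic functions of $(\eta,\lambda)$, real for real arguments. A real solution of (A) and (B) gives a solitary wave by reflection about $x_0$. Its spacing is $\Delta=L-x_0$.

Conversely, take a sequence (2.4). Translate each wave so that $u(X)=u_0(X)$, and read off $L$ and $\eta$ from its right tail. By the uniqueness statements above, it solves (A) and (B) for large $j$, with $\eta\to\eta_0$.

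### 2.2 Proof of Theorem 1

For a scalar wing with $\mu\ne0$, (A) gives $\eta=O(e^{-L})$. In this case, and also whenever $\omega_0<1/2$, (B) gives $J_+\to0$. For a vector wing with $\omega_0>1/2$, dividing (B) by $e^{(2\omega-1)L}$ gives $J_-\to0$. At $\omega_0=1/2$, (B) excludes opposite signs of $J_+$ and $BJ_-$. This proves the necessary conditions.

For existence, we choose unknowns in which the equations converge uniformly on a complex neighbourhood as $L\to\infty$.

| Case | Unknowns | Limit equations |
|---|---|---|
| (a), $\omega_0<1/2$ | $\eta,\ \beta$ | $M=0,\ J_+=0$ |
| (a), scalar wing | $\hat\eta=\eta e^{L},\ \beta$ | $\mu\hat\eta=a,\ J_+=0$ |
| (b) | $\hat\eta=\eta e^{(2\omega-1)L},\ \beta$ | $\mu=0,\ \omega^2C^2J_+=aB_\eta J_-\hat\eta$ |
| (c) | $\eta,\ \beta$ | $M=0,\ J_-=0$ |
| (d) | $\eta,\ \zeta=(2\omega-1)L$ | $M=0,\ \omega^2C^2J_+=aBJ_-e^{\zeta}$ |

In case (b) we have divided (A) by $\eta$ and used $e^{-L}/\eta=O(e^{-2(1-\omega)L})$.

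Each limit system has a real zero at which the Jacobian is triangular and invertible. Cauchy's estimates and the implicit function theorem give exactly one nearby zero for each large $L$. It is real by conjugation symmetry. Equations (A) and (B) force the scaled unknowns of any sequence (2.4) to converge to the limit zero, which proves uniqueness. ∎

Two remarks will be used below.

1. In case (a) with a nondegenerate wing, a change of sign of $J_+$ suffices for existence. One solves (A) for $\eta$ and applies the intermediate value theorem to (B).
2. The set of scalar nonlocal bifurcation points is closed, by a diagonal argument in (2.4).

## 3. Example 1: the cubic coupled NLS equations

Here $G=\frac12u^4+\beta u^2v^2+\frac12v^4$, with $\beta\in\mathbb R$. The scalar pulses are
$$u_0=\sqrt2\operatorname{sech}x,\qquad v_0=\sqrt2\,\omega\operatorname{sech}\omega\xi .$$
Thus $a=2\sqrt2$, and $C=2\sqrt2\,\omega$ for the scalar wing. Write $\beta=s(s+1)/2$.

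### 3.1 Local and scalar nonlocal bifurcations

In terms of Ferrers functions, $\psi_\pm=\Gamma(1\mp\omega)\mathsf P_s^{\pm\omega}(\tanh x)$. Up to nonvanishing factors, their values at the origin [8, §14.5] give
$$J_\pm\propto\frac1{\Gamma\!\left(\frac{1+s\mp\omega}2\right)\Gamma\!\left(-\frac{s\pm\omega}2\right)}\ \ (v\text{ even}),\qquad J_\pm\propto\frac1{\Gamma\!\left(1+\frac{s\mp\omega}2\right)\Gamma\!\left(\frac{1-s\mp\omega}2\right)}\ \ (v\text{ odd}).$$
Similarly,
$$\phi=e^{-\xi}\,{}_2F_1\!\Big(-s,s+1;1+\tfrac1\omega;\tfrac{1-\tanh\omega\xi}2\Big),\qquad \mu=\frac{\Gamma(1/\omega)\,\Gamma(1+1/\omega)}{\Gamma(1/\omega-s)\,\Gamma(1+1/\omega+s)}.\tag{3.1}$$

The zero sets of $J_+$, $J_-$ and $\mu$ in the $(\beta,\omega)$-plane are therefore, respectively, the curves
$$\mathcal N_n:\ s=n-\omega,\qquad \mathcal C_n:\ s=n+\omega,\qquad \mathcal W_m:\ s=m+1/\omega,$$
where $n,m\ge0$ are integers and $n$ has the parity of $v$. These curves appear in [4].

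The zeros of $J_-$ and $\mu$ are simple in $\beta$, by the Gamma-function formulas. Those of $J_+$ are simple because the Wronskian of $\psi$ and $\partial_\beta\psi$ gives, as in [4],
$$\partial_\beta\delta=\frac1{2\omega}\int_0^\infty u_0^2\psi^2\,dx>0.\tag{3.2}$$

**Theorem 2.** *For either parity of $v$, the set of scalar nonlocal bifurcation points is exactly*
$$\bigcup_{n\text{ of that parity}}\mathcal N_n\ \ \cup\ \ \bigcup_{m\ge0}\big(\mathcal W_m\cap\{1/2\le\omega<1\}\big).$$

*Proof.* Theorem 1(a) excludes all other points. Parts (a) and (b) give a bifurcation at every listed point, except for isolated intersections of the curves and the endpoints $\omega=1/2$ of the arcs. These are included because the set is closed. ∎

In particular, the scalar bifurcation occurs along all of $\mathcal N_3$, including the upper part that was in question in [4].

The arcs $\mathcal W_m$ were discarded in [4] because the linear response of $u$ on the wings is infinite there. Case (b) of Section 2.2 shows what happens instead. For $\omega>1/2$ the amplitude $\eta$ is of order $e^{-(2\omega-1)\Delta}$. This is much larger than $e^{-\Delta}$, but it still tends to zero.

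### 3.2 Non-scalar nonlocal bifurcations

The curves $\mathcal N_n$ and $\mathcal W_m$ cross when $\omega+1/\omega=n-m\ge3$. Every crossing thus has $\omega\le(3-\sqrt5)/2<1/2$. By Theorem 1(a), a nonlocal bifurcation with vector wings can occur near a crossing only on $\mathcal N_n$ itself. The bifurcation boundary therefore does not leave $\mathcal N_n$ at the crossing, as was suggested in [4].

Theorem 1 indicates where it does leave. Take $v$ odd, and suppose that for $s>1/\omega$ there is a nondegenerate vector soliton with $B>0$. By (3.2), $\delta<0$ between $\mathcal C_1$ and $\mathcal N_3$. We then obtain a continuous curve of nonlocal bifurcations, made of four pieces:

- $\mathcal N_3$, for $\omega\le1/2$;
- the segment $\omega=1/2$, $2\le s\le5/2$;
- $\mathcal W_0$, for $1/2\le\omega\le(\sqrt5-1)/2$;
- $\mathcal C_1$, for larger $\omega$.

The first and last pieces are those identified numerically in [4, Fig. 7]. The middle two are natural candidates for the transition seen there. We do not prove that a single global family ends along the whole curve.

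## 4. Asymptotic theory for the cubic equations

This section has two aims: to find the spacing near $\mathcal N_n$, and to unfold the crossings. We place the centre of symmetry at $x=0$ and put $\xi=x-\Delta$.

### 4.1 The spacing

On $\mathcal N_n$ take $s=n-\omega$. Then, with $t=\tanh x$,
$$\psi=\psi_+=(2\cosh x)^\omega\,{}_2F_1\big(-n,n+1-2\omega;1-\omega;\tfrac{1-t}2\big).\tag{4.1}$$
For $\omega<1/2$, let $u_2$ be the even decaying solution of $-u_2''+(1-3u_0^2)u_2=\beta u_0\psi^2$, and define
$$q=2\lim_{R\to\infty}\Big[\int_0^R(\psi^4+2\beta u_0u_2\psi^2)\,dx-\frac{e^{4\omega R}}{4\omega}\Big].\tag{4.2}$$

**Theorem 3.** *Let $\lambda_0\in\mathcal N_n$ with $\mu\ne0$. Along the branch with scalar wings and fixed $\omega$,*
$$\delta=\begin{cases}\Big(-\dfrac{\sin\pi s}{\omega^4\mu\sin(\pi/\omega)}+o(1)\Big)e^{-2(1-\omega)\Delta},&\omega>1/2,\\[3mm] \big(32\beta(1-\beta)+o(1)\big)\,\Delta e^{-\Delta},&\omega=1/2,\\[1mm] \big(-2\omega q+o(1)\big)\,e^{-2\omega\Delta},&\omega<1/2.\end{cases}\tag{4.3}$$
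*The first two constants never vanish. The third vanishes for at most finitely many $\omega$ on each $\mathcal N_n$.*

*If $\omega_0<1/2$, then for any $\lambda_0\in\mathcal N_n$, any wing and any sequence (2.4),*
$$\delta=-\frac{aB}{\omega^2C^2}e^{-(1-2\omega)\Delta}-\frac{qC^2}{4\omega}e^{-2\omega\Delta}+o\big(|\eta|e^{-(1-2\omega)\Delta}+e^{-2\omega\Delta}\big).\tag{4.4}$$

By (3.2), the signs of the constants in (4.3) tell on which side of $\mathcal N_n$ the waves exist.

*Proof.* In all these cases $|\eta|e^{-\Delta}\lesssim e^{-2\omega\Delta}$. By (2.6) and (2.12), $|v|+|v'|\lesssim e^{-\omega|\xi|}$. Define $c$ by requiring $v$ and $c\psi$ to have the same Cauchy data at $0$. By (2.9), $c=Ce^{-\omega\Delta}(1+o(1))$.

Put $w=u-u_0$ and $h=v-c\psi$. We claim that on $[0,\Delta]$
$$|w|+|w'|\lesssim e^{-x}e^{2\omega\xi}+|\eta|e^\xi,\qquad |h|+|h'|\lesssim e^{3\omega\xi}.\tag{4.5}$$

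The equation for $w$ is
$$-w''+(1-3u_0^2)w=\beta v^2u+(u+2u_0)w^2,\qquad w'(0)=0 .$$
The decaying homogeneous solution $u_0'$ is odd. Hence the Green's function, with a Dirichlet condition at $\Delta$, is $O(e^{-|x-y|})$. The term $\beta v^2u$ and the value $w(\Delta)$ contribute at most the claimed bound. The last term is
$$O\big(e^{-x}w^2+|\eta|e^\xi(e^{-2x}+e^{2\xi})\big).$$
Its first part is absorbed, because $\|e^{-x}w\|_{L^1}\to0$. Its second part contributes $O(|\eta|e^\xi)$.

The function $h$ has zero Cauchy data and satisfies
$$h''-\omega^2h+\beta u_0^2h=-v^3-\beta(u^2-u_0^2)v=O(e^{3\omega\xi}).$$
The Volterra kernel is $O(e^{\omega(x-y)})$, which completes the proof of (4.5).

Now set
$$F=v'^2-\omega^2v^2+\tfrac12v^4-c^2(\psi'^2-\omega^2\psi^2),\qquad D=u^2(v^2)'-c^2u_0^2(\psi^2)' .$$
Then
$$F'=-\beta D,\qquad F(0)=O(c^4),\qquad F(\infty)=4\omega^2c^2\delta .$$
By (4.5), on $[0,\Delta]$,
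$$|D|\lesssim e^{-2x}e^{4\omega\xi}+\big(|\eta|e^{-\Delta}+\eta^2e^{2\xi}\big)e^{2\omega\xi}.\tag{4.6}$$
The first term is concentrated at the wing if $\omega>1/2$, spread over the gap if $\omega=1/2$, and concentrated at the centre if $\omega<1/2$. This accounts for the three laws.

**The case $\omega>1/2$.** By (A), $e^\Delta u\to a\tilde\phi$ locally in $\xi$, where $\tilde\phi=\phi/\mu$. Also $e^{2\Delta}|D|$ is $O(e^{(4\omega-2)\xi})$ for $\xi\le0$ and $O(e^{(2\omega-2)\xi})$ for $\xi\ge0$. Since $F(0)=o(e^{-2\Delta})$, dominated convergence gives
$$4\omega^2c^2\delta\,e^{2\Delta}\to a^2\beta I,\qquad I=-\int_{\mathbb R}\big[\tilde\phi^2(v_0^2)'-16\omega^3e^{(2\omega-2)\xi}\big]d\xi .$$
This proves (1.1) in this range.

To evaluate $I$, apply Gauss's connection formula to (3.1). As $\xi\to-\infty$,
$$\tilde\phi=e^{-\xi}\big(1+c_1e^{2\omega\xi}+O(e^{4\omega\xi})\big)+\rho e^{\xi}\big(1+O(e^{2\omega\xi})\big),\qquad \rho=\frac{\sin\pi s}{\mu\sin(\pi/\omega)} .$$
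The function $\tilde\phi'^2-\tilde\phi^2+\beta v_0^2\tilde\phi^2$ is a primitive of $\beta\tilde\phi^2(v_0^2)'$. It vanishes at $+\infty$ and equals $c_2e^{(2\omega-2)\xi}-4\rho+o(1)$ at $-\infty$. Hence $\beta I=-4\rho$. This is nonzero because $s$ is not an integer.

**The case $\omega=1/2$.** Translate to any points with $x\to\infty$ and $\xi\to-\infty$. By (4.5), $w/(ac^2)$ converges to a bounded solution of $-y''+y=\beta$ on $\mathbb R$, hence to $\beta$.

In the same way, the rescaled $h$ converges to a solution of $y''-y/4=-e^{3x/2}$ that is $O(e^{3x/2})$ on all of $\mathbb R$. Hence $h\sim-\frac12c^3e^{3x/2}$. Both limits hold with derivatives. At such points, therefore,
$$D=2a^2(\beta-1)c^4+o(c^4).$$
Also $D=O(c^4)$ on $[0,\Delta]$, and $\int_\Delta^\infty|D|=O(c^4)$. Integration gives $c^2\delta\sim16\beta(1-\beta)c^4\Delta$, with $c^2\sim2e^{-\Delta}$. The constant is nonzero because $\beta=(4n^2-1)/8$.

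**The case $\omega<1/2$.** Put $\mathfrak m=|\eta|e^{-\Delta}+e^{-4\omega\Delta}$, and define $x_1$ by $e^{-2x_1}=\mathfrak m$. Then $x_1\to\infty$ and $x_1-\Delta\to-\infty$. On $[0,x_1]$ we have $u=O(e^{-x})$, so (2.10) gives $u^-(x_1)\to a$.

On $[x_1,\Delta]$ we have $|(u^+)'|\lesssim\mathfrak m\,(e^{-2x}+e^{2\omega\xi})$. Integrate this up to $\Delta-R$ and use (2.7) there. Letting first $\Delta\to\infty$ and then $R\to\infty$ gives $u^+(x_1)=Be^{-\Delta}+o(\mathfrak m)$. Since $H=0$,
$$F(x_1)=4aBe^{-\Delta}+4\omega^2c^2\delta+o(\mathfrak m).$$
By (4.6), for fixed $R$,
$$F(x_1)-F(R)=O(c^4e^{-(2-4\omega)R})+o(\mathfrak m).$$

On compact sets, (4.5) gives $w/c^2\to u_2$ and $h/c^3\to v_3$. Here $v_3$ has zero Cauchy data and solves
$$v_3''-\omega^2v_3+\beta u_0^2v_3=-\psi^3-2\beta u_0u_2\psi .$$
It follows that
$$\frac{F(R)}{c^4}\to 2\omega(\psi v_3'-\psi'v_3)+2(\psi'-\omega\psi)(v_3'+\omega v_3)+\tfrac12\psi^4\quad\text{at }x=R.$$
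The Wronskian $\psi v_3'-\psi'v_3$ is minus the integral in (4.2). The second term is $O(e^{(4\omega-2)R})$. So the right side tends to $-\omega q$ as $R\to\infty$. This proves (4.4), and taking $\eta=O(e^{-\Delta})$ gives the last line of (4.3).

**Evaluation of $q$.** Let $E=\psi'^2-\omega^2\psi^2+\beta u_0^2\psi^2$. Then $E'=\beta(u_0^2)'\psi^2$, and $E(\infty)=0$ on $\mathcal N_n$. Multiplying the equation for $u_2$ by $u_0'$ and integrating gives $(u_2/u_0')'=-E/(2u_0'^2)$. An integration by parts now yields
$$q=\operatorname{f.p.}\int_{\mathbb R}\Big(\psi^4+\frac{E^2}{2u_0'^2}\Big)dx,\tag{4.7}$$
with Hadamard finite parts at $0$ and $\pm\infty$.

By (4.1), this is a finite sum of Beta functions
$$\mathcal B(j+\tfrac12,\alpha)=\operatorname{f.p.}\int_{-1}^1t^{2j}(1-t^2)^{\alpha-1}dt .$$
Hence $q$ equals $2^{4\omega}\mathcal B(\frac12,-2\omega)$ times a rational function of $\omega$.

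For large $x$,
$$\psi=e^{\omega x}\Big(1-\frac{2\beta}{1-\omega}e^{-2x}+\cdots\Big),\qquad E\sim\frac{8\beta}{1-\omega}e^{(2\omega-2)x}.$$
The coefficient of $e^{(4\omega-2)x}$ in the integrand of (4.7) thus tends to $16\beta(\beta-1)$ as $\omega\uparrow1/2$. So $q\sim16\beta(\beta-1)/(1-2\omega)$, and the rational function is not identically zero. Therefore $q$ has finitely many zeros in $(0,1/2)$. ∎

For example, on $\mathcal N_1$ we have $\psi=(2\cosh x)^\omega t$ and $E=2^{2\omega}(1-t^2)^{1-\omega}(1+st^2)$. Formula (4.7) gives
$$q=\frac{2^{4\omega-2}\sqrt\pi\,\Gamma(-2\omega)}{\Gamma(\frac52-2\omega)}\,(1+\omega)(7\omega^2-7\omega+3)<0 .$$
So (1.1) fails on the whole of $\mathcal N_1\cap\{\omega\le1/2\}$. It was tested in [4] at $\omega=0.6$.

As a check, the first and third constants in (4.3) have opposite poles at $\omega=1/2$. The sum of those two terms tends to the middle law.

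### 4.2 The codimension-two points

Let $\lambda_0\in\mathcal N_n\cap\mathcal W_m$. The curves cross transversally, so $(\delta,\mu)$ are local coordinates in the parameter plane. At $\lambda_0$, the function $\phi$ is localised and has parity $(-1)^m$. Let $v_2$ be the even decaying solution of $-v_2''+(\omega^2-3v_0^2)v_2=\beta v_0\phi^2$, and put
$$\hat q=\int_{\mathbb R}(\phi^4+2\beta v_0v_2\phi^2)\,d\xi .$$
This is the usual pitchfork coefficient of the wing [9, 11].

**Theorem 4.** *There is $r_0>0$ such that, for each real pair $(\eta,L)$ with $|\eta|<r_0$ and $e^{-L}<r_0|\eta|$, equations (A) and (B) have exactly one solution $\lambda$ near $\lambda_0$. The resulting two sheets of solitary waves eventually contain every sequence (2.4) with scalar wing at $\lambda_0$. As $\eta\to0$ and $e^{-L}/\eta\to0$,*
$$\mu\eta=\big(2\sqrt2+o(1)\big)e^{-\Delta}+\big(\tfrac12(-1)^m\hat q+o(1)\big)\eta^3,\tag{4.8}$$
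$$\delta=-\frac{(-1)^m+o(1)}{2\sqrt2\,\omega^4}\,\eta\,e^{-(1-2\omega)\Delta}-\big(2\omega q+o(1)\big)e^{-2\omega\Delta}.\tag{4.9}$$

*Suppose $\hat q\ne0$, and consider branches at fixed $\omega$ with wings near $(0,v_0)$. At each nearby point of $\mathcal N_n$ with $(-1)^m\hat q\mu>0$, exactly three such branches end: one scalar and two non-scalar. At each nearby point on the other side of $\lambda_0$, only the scalar branch ends.*

*Proof.* Divide (A) by $\eta$. The equations become
$$\mu=O\big(\eta^2+e^{-L}/|\eta|+e^{-\theta L}\big),\qquad J_+=O(e^{-\theta L}),$$
uniformly for complex $\lambda$. This gives the unique solution. Conversely, (A) forces $\eta\ne0$ and $e^{-L}/\eta\to0$ along any sequence (2.4). Formula (4.9) is (4.4) with $B\sim(-1)^m\eta$.

For (4.8) we use an estimate that follows from Gronwall's inequality. If $y''-\omega^2y+Py=f$, with $\|P\|_{L^1}$ bounded and $e^{\omega\xi}(y,y')\to0$ at $+\infty$, then
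$$e^{\omega\xi}(|y|+|y'|)\lesssim\int_x^\infty e^{\omega(x'-\Delta)}|f(x')|\,dx' .\tag{4.10}$$
Apply it to $y=v-v_0(\xi)$, for which $f=O(u^2|v|)$. It shows that $T=u^2+\beta(v^2-v_0^2)$ is $O(e^{-2x}+\eta^2)$ for $\xi\le0$ and $O(\eta^2e^{-2\xi})$ for $\xi\ge0$. We also have $T=O(e^{-2x}+e^{2\omega\xi})$ for $\xi\le0$.

Locally in $\xi$, $u/\eta\to\phi$, and $(v-v_0)/\eta^2$ tends to $v_2$ plus a multiple of $v_0'$. That multiple does not contribute to the integral $\hat q$, by parity.

Let $\check\phi(\xi)=\phi(-\xi)$. The Wronskian $\check\phi'u-\check\phi u'$ has derivative $\check\phi uT$. It equals $2\mu\eta$ at $+\infty$, and $e^{-\Delta}(2u^-(R)+o(1))$ at $x=R$. For $\xi\le0$ we have $|\check\phi u|\lesssim e^{-\Delta}+|\eta|e^{2\xi}$, so
$$\int_R^{\Delta-R}|\check\phi uT|\,dx\lesssim e^{-\Delta}e^{-2\omega R}+|\eta|^3e^{-2R}+\Delta|\eta|e^{-2\Delta}.$$
The integral over $[\Delta-R,\infty)$, divided by $\eta^3$, converges by dominated convergence. Its limit tends to $(-1)^m\hat q$ as $R\to\infty$. This proves (4.8).

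Finally, compare (4.8) with (A) for $L$ very large relative to $|\log|\eta||$. This identifies the coefficient of $\eta^3$ in $M$ at $\lambda_0$ as $-\frac12(-1)^m\hat q$. If $\hat q\ne0$, then $M$ has three simple small zeros when $(-1)^m\hat q\mu>0$, and one when $(-1)^m\hat q\mu<0$. Theorem 1(a) gives one branch for each zero. ∎

For $m=0$ we have $s=1/\omega$ and $\phi=(2\cosh\omega\xi)^{-s}$. After rescaling $\xi$, the calculation (4.7) applies with $E=s\,2^{-2s}(1-t^2)^{s+1}$. It gives
$$\hat q=\omega^{-1}2^{-4s}(1-s^3)\,\mathcal B(\tfrac12,2s)<0 .$$

The point studied in [4] is $(n,m)=(3,0)$, where $\omega=(3-\sqrt5)/2$. Just above it on $\mathcal N_3$ we have $\mu<0$. So one branch ends on $\mathcal N_3$ just below the crossing, and three end on it just above.

By (4.4), the two non-scalar branches approach $\mathcal N_3$ from opposite sides, at the rate $e^{-(1-2\omega)\Delta}$. The exponent is about $0.24$ at the crossing and decreases as $\omega$ increases. Such slow convergence may explain why a computed boundary appears to leave the curve there.

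## 5. Example 2: saturable nonlinearity

Take
$$Q_1=Q_2=\frac{u^2+v^2}{1+\beta(u^2+v^2)},\qquad 0<\beta<1 .$$
The saturation parameter $\beta$ is called $s$ in [4], where the last assertion below was conjectured.

**Theorem 5.** *Fix $\omega\in(0,1)$ and a parity. Every scalar nonlocal bifurcation satisfies $J_+=0$, and every change of sign of $J_+$ in $\beta$ gives such a bifurcation. There are infinitely many of them, accumulating at $\beta=1$.*

*Proof.* The positive function $v_0$ is the ground state of $-\partial^2-Q_2(0,v_0)$, with eigenvalue $-\omega^2$. Since $Q_1=Q_2$ and $-1<-\omega^2$, problem (2.3) has no localised solution. So $\mu\ne0$. Theorem 1(a) and Remark 1 give the first two assertions.

At the maximum of $u_0$ we have $Q_1\ge1$, so $u_0(0)^2\ge1/(1-\beta)$. The energy relation gives $|u_0'|\le u_0$, and hence $u_0(x)\ge u_0(0)e^{-x}$. As $\beta\to1$, the potential in (2.2) therefore exceeds $(1+\omega^2)/2$ on intervals whose length tends to infinity.

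By Sturm comparison, the number of zeros of $\psi_+$ on $(0,\infty)$ tends to infinity. Its Prüfer angle at $0$, measured from $+\infty$, is thus continuous in $\beta$ and unbounded. So the analytic function $J_+$ changes sign infinitely often as $\beta\to1$. ∎

## 6. Linear instability of the bifurcating waves

Return to general $G$. A solution $z$ of (2.1) gives a standing wave $A_i=e^{i\kappa_i^2t}z_i$ of
$$i\partial_tA_i+\partial_x^2A_i+G_i(|A_1|^2,|A_2|^2)A_i=0 .$$
The real and imaginary parts of a perturbation obey $f_t=\mathcal L_-g$ and $g_t=-\mathcal L_+f$, where
$$\mathcal L_-=\operatorname{diag}(-\partial_x^2+\kappa_i^2-Q_i),\qquad \mathcal L_+=\mathcal L_--2\,(z_iG_{ij}z_j)_{i,j}.$$

**Theorem 6.** *In any scalar nonlocal bifurcation with $\mu(\lambda_0)\ne0$, the waves $z_j$ have a real positive eigenvalue for all large $j$.*

*Proof.* Restrict to the invariant space in which the first component is odd and the second has the parity opposite to that of $v$. We regard it as a space of functions on $x>0$, with the corresponding boundary conditions. Write $\operatorname{ind}$ for the number of negative eigenvalues in this space.

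The kernels of the two blocks of $\mathcal L_-$ on the line are spanned by $u$ and $v$. These have the wrong parity, so $\mathcal L_-$ is invertible here. Let its blocks have indices $i_1$ and $i_2$. We show that $\operatorname{ind}\mathcal L_+\ge i_1+i_2+1$.

*The first component.* By Sturm's theorem, $i_1$ is the number of positive zeros of $u$. Near the wing, $e^\Delta u\to a\phi/\mu$. For large $X$, the function $u$ is positive at both ends of the gap, and hence throughout it by the maximum principle. So $i_1$ is the number of zeros of $\phi$. This equals the number of negative eigenvalues of $-\partial^2+1-G_1(0,v_0^2)$ on the line.

There is therefore an $i_1$-dimensional space of functions, supported in a fixed interval $|\xi|\le R$, on which the first diagonal entry of $\mathcal L_+$ is uniformly negative. On that interval the off-diagonal entries are $O(e^{-\Delta})$. By Cauchy–Schwarz, for a suitable constant $K$,
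$$\operatorname{ind}\mathcal L_+\ge i_1+\operatorname{ind}\mathcal A,\qquad \mathcal A=(\mathcal L_+)_{22}+Ke^{-2\Delta}\mathbf 1_{|\xi|\le R}.$$

*The second component.* Since $u=O(e^{-x})$, estimate (4.10) gives
$$v=v_0(\xi)+O(e^{-2x}e^{-\omega|\xi|}).$$
The potential of $\mathcal A$ then differs by $O(e^{-2x})$ from that of the scalar operator annihilating $v_0'(\xi)$. Applying (4.10) again, the decaying solution of $\mathcal Ay=0$ can be normalised so that
$$y=v_0'(\xi)+O(e^{-2x}e^{-\omega|\xi|}).$$
Both estimates hold with first derivatives. Hence, for a large fixed $R'$, the function $v$ has no zero in $[R',\infty)$, while $y$ has exactly one.

Put $c=Ce^{-\omega\Delta}$. On $[0,R']$, both $v/c$ and $y/(\omega c)$ converge in $C^1$ to $\psi_+$. Indeed, any limit solves (2.2) and equals $e^{\omega x}(1+O(e^{-2x}))$. The Prüfer angles of $y$ and $v$ at $0$ thus differ by $\pi+o(1)$.

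Since $J_+=0$, the function $\psi_+$ has the parity of $v$, so it does not satisfy the boundary condition of our space. Sturm's theorem therefore gives $\operatorname{ind}\mathcal A=i_2+1$.

*The eigenvalue.* The inequality $\operatorname{ind}\mathcal L_+>\operatorname{ind}\mathcal L_-$ forces a real eigenvalue, by an argument of the type due to Grillakis [5] and Jones [6]. For $\Lambda>0$, consider
$$\mathcal T(\Lambda)=\mathcal L_++\Lambda^2\mathcal L_-^{-1}.$$
Its essential spectrum lies in $[\omega^2,\infty)$, since $\mathcal L_-^{-1}$ is nonnegative up to finite rank. For small $\Lambda$, its index is at least $\operatorname{ind}\mathcal L_+$.

On the positive spectral subspace of $\mathcal L_-$, we have $\mathcal T\ge2\Lambda-\|\mathcal L_+-\mathcal L_-\|$. So for large $\Lambda$ its index is at most $\operatorname{ind}\mathcal L_-$.

An eigenvalue of $\mathcal T$ therefore crosses zero at some $\Lambda>0$. If $\mathcal T(\Lambda)f=0$ and $g=\Lambda\mathcal L_-^{-1}f$, then $e^{\Lambda t}(f,g)$ solves the linearised equations. ∎

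The unstable mode breaks the reflection symmetry of the wave. No assumption on the stability of the individual pulses is needed.

## 7. Discussion

Equations (A) and (B) describe all symmetric three-pulse waves with a scalar centre and distant wings. They confirm the criterion of Champneys and Yang for nondegenerate scalar wings. They also show what happens beyond that case. The outcome is decided by a competition between the $v$-interaction $e^{-2\omega\Delta}$ and the $u$-interaction $\eta e^{-\Delta}$. The balance between them shifts at $\omega=1/2$, which explains both the extra arcs in Theorem 2 and the change of boundary for vector wings.

Several questions remain. We have not treated asymmetric waves or $\omega\ge1$. The nondegeneracy of the vector solitons used in Section 3.2 is verified here only near their local bifurcation. Theorem 6 does not cover vector wings or the curves $\mathcal W_m$. Finally, all our results concern large separation, so the global connection of these branches to the local bifurcations on $\mathcal C_n$ is not established here.
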